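\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\tl}{\mathrm{tail}}
\newcommand{\hd}{\mathrm{head}}
\newcommand{\MK}{{\mathcal K}}

\title{Polynomial-delay Enumeration of Minimal Strongly Connected Spanning Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ and $E$ be sets of arcs on a vertex set $V$. We call $X\subseteq E$ a {\em solution} if it is inclusion-wise minimal such that $(V,F\cup X)$ is strongly connected. We prove that all solutions can be enumerated in $O(n^5m^3)$ delay, where $n=|V|$ and $m=|F|+|E|$. The algorithm generates only polynomially many neighbors of each solution, and the main task is to show that every solution is reached in this way. As a consequence we obtain, to our knowledge, the first polynomial-delay algorithms for enumerating the minimal strongly connected spanning subgraphs, the minimal equivalent subgraphs and the minimal dijoins of a digraph. The best previous guarantee was incremental polynomial time, proved by Boros, Elbassioni, Gurvich and Khachiyan in 2004.
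\end{abstract}

\section{Introduction}
\label{sec:intro}

Haraguchi and Nagamochi~\cite{HN20} showed that all spanning subgraphs of a digraph that meet a connectivity requirement can be enumerated in polynomial delay. Such a family is closed under adding arcs. It is therefore determined by its minimal members, which may be exponentially fewer. For the minimal members only incremental polynomial time has been known, even when the requirement is plain strong connectivity. This paper closes the gap for strong connectivity.

An {\em instance} is a tuple $(V,F,E)$ of a set $V$ of $n\ge2$ vertices, a set $F$ of {\em fixed} arcs and a set $E$ of {\em optional} arcs, such that $(V,F\cup E)$ is strongly connected. Parallel arcs are allowed. We write $m=|F|+|E|$, so that $m\ge n$. A subset $X\subseteq E$ is {\em feasible} if $(V,F\cup X)$ is strongly connected. A {\em solution} is a feasible set that has no feasible proper subset.

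We use two standard measures of efficiency~\cite{JYP88}. An enumeration algorithm is
\begin{itemize}
\item[-] {\em incremental-polynomial} if it finds its $i$-th output, or halts, within time polynomial in $i$ and the input size; and
\item[-] {\em polynomial-delay} if the time before the first output, between consecutive outputs and after the last output is polynomial in the input size alone.
\end{itemize}
Under the first guarantee, the wait for the next solution may become exponential in the input size. Our main result gives the second.

\begin{thm}\label{thm:main}
All solutions to an instance $(V,F,E)$ can be enumerated in $O(n^5m^3)$ delay by a deterministic algorithm. The algorithm stores the solutions that it has found.
\end{thm}

Like the algorithm of Boros et al.~\cite{BEGK04,KBEG08}, ours deletes an arc from a known solution, repairs the resulting digraph, and discards redundant arcs. Their algorithm tries all minimal repairs, of which there may be exponentially many. We try one repair for each choice of three vertices and two arcs. This repair is usually not the one that a given target solution needs, and it may cause arcs of the target to be discarded. We show that the same operation can remove the wrong arcs one after another, and that each removal is easier than the original one according to a measure that we call {\em rank}.

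The rest of the paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prel} fixes notation and proves two basic facts.
\item Section~\ref{sec:alg} describes the algorithm and proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:span} treats minimal strongly connected spanning subgraphs and discusses earlier work.
\item Section~\ref{sec:other} treats minimal equivalent subgraphs and minimal dijoins.
\item Section~\ref{sec:conc} states what remains open.
\end{itemize}

\section{Preliminaries}
\label{sec:prel}

We write $[i,j]$ for the set of integers from $i$ to $j$. We denote union and deletion of arcs by $+$ and $-$. An arc $f$ goes from $\tl(f)$ to $\hd(f)$, and it {\em lies in} a vertex set $S$ if both of its ends belong to $S$.

Fixed arcs are always present. For $X\subseteq E$, a {\em path in $X$} means a directed path in $(V,F\cup X)$, and ``$u$ reaches $v$ in $X$'' is understood in the same way. Let $X^+(v)$ denote the set of vertices that $v$ reaches in $X$. An {\em exit} (resp., {\em entry}) of $S\subseteq V$ in $X$ is an arc of $F\cup X$ that leaves (resp., enters) $S$. We call $S$ {\em closed} in $X$ if it has no exit in $X$. We often use the following fact:
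\begin{quote}
if $S$ is closed, then a path that ends outside $S$ avoids $S$.
\end{quote}
The {\em reverse instance} is obtained by reversing all arcs. It has the same feasible sets and the same solutions.

\begin{lem}\label{lem:basic}
Let $W$ be a solution, $a=(p,s)\in W$ and $H=W-a$.
\begin{enumerate}
\item[{\rm (i)}] In $H$, every vertex reaches $p$, and $s$ reaches every vertex. Hence, for $Y\subseteq E$, the set $H+Y$ is feasible if and only if $p$ reaches $s$ in $H+Y$.
\item[{\rm (ii)}] There is no arc $f\in H$ such that, in $H-f$, $\tl(f)$ reaches $p$ and $s$ reaches $\hd(f)$.
\item[{\rm (iii)}] $|W|\le 2n-2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A simple path that ends at $p$ or starts at $s$ does not use $a$.

(ii) For such an arc, $\tl(f)$ would reach $\hd(f)$ in $W-f$, and $W-f$ would be feasible.

(iii) The digraph $(V,F\cup W)$ contains a spanning in-tree and a spanning out-tree with a common root. Their optional arcs form a feasible set, which equals $W$ by minimality.
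\end{proof}

Let $H\subseteq E$, and let $s$ be a vertex that reaches every vertex in $H$. For an arc $f\in H$ such that $s$ does not reach $\hd(f)$ in $H-f$, define
\[
Q(f)\triangleq\{v\in V\mid v\mbox{ reaches }\hd(f)\mbox{ in }H-f\}.
\]

\begin{lem}\label{lem:Q}
Let $f$ be an arc for which $Q(f)$ is defined.
\begin{enumerate}
\item[{\rm (i)}] The arc $f$ is the only entry of $Q(f)$ in $H$. Any vertex of $Q(f)$ reaches any other by a path in $H$ inside $Q(f)$. In particular, $Q(f)\subseteq H^+(\hd(f))$.
\item[{\rm (ii)}] If $g\in H$ lies in $Q(f)$ and $Q(g)$ is defined, then $Q(g)\subsetneq Q(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By definition, no arc other than $f$ enters $Q(f)$, and every vertex of $Q(f)$ reaches $\hd(f)$ inside $Q(f)$. Since $s\notin Q(f)$, a path from $s$ to a vertex $v\in Q(f)$ enters $Q(f)$ through $f$. Its part after the last entry goes from $\hd(f)$ to $v$ inside $Q(f)$.

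(ii) Suppose that $Q(g)$ has a vertex outside $Q(f)$. A path from this vertex to $\hd(g)$ in $H-g$ uses $f$, so $\tl(f)\in Q(g)$. A simple path from $s$ to $\tl(f)$ does not use $f$, so it avoids $Q(f)$ and therefore $g$. This gives $s\in Q(g)$, a contradiction. The inclusion is proper because $\tl(g)\in Q(f)\setminus Q(g)$.
\end{proof}

\section{Enumerating Solutions}
\label{sec:alg}

\subsection{Defining Chains}

Let $H\subseteq E$, let $R\ne\emptyset$ be closed in $H$, and let $s\notin R$ be a vertex that reaches every vertex in $H$. An arc $f\in H$ is {\em outer} if both of its ends are outside $R$. We call an outer arc $f$ a {\em P-arc} if $s$ reaches $\hd(f)$ in $H-f$, and in this case we define
\[
P(f)\triangleq (H-f)^+(\tl(f)).
\]
Every other outer arc is a {\em Q-arc}. For a Q-arc $f$, the set $Q(f)$ is defined, and it is disjoint from $R$ because $R$ is closed.

For a sequence $Y=(y_1,\dots,y_k)$ of optional arcs, let
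\[
R_1=R,\qquad R_{l+1}=R_l\cup H^+(\hd(y_l))\quad(l\in[1,k]).
\]
We call $Y$ a {\em chain} for $(H,R,s)$ if
\begin{itemize}
\item[-] $y_l$ leaves $R_l$ for each $l\in[1,k]$;
\item[-] $\tl(y_l)\notin R_{l-1}$ for each $l\in[2,k]$; and
\item[-] $s\in R_{k+1}\setminus R_k$.
\end{itemize}
Each $R_l$ is closed in $H$, so $Y\cap H=\emptyset$ and $k<n$. The definition also gives the following:
\begin{equation}\label{eq:link}
\begin{array}{l}
\mbox{$\hd(y_l)$ reaches $\tl(y_{l+1})$ if $l<k$, and reaches $s$ if $l=k$,}\\
\mbox{by a path in $H$ that avoids $R_l$.}
\end{array}
\end{equation}
A chain is {\em safe} if none of $\tl(y_2),\dots,\tl(y_k)$ belongs to $P(f)$ for any P-arc $f$.

\begin{lem}\label{lem:chain}
Let $y\in E$ be an arc that leaves $R$.
\begin{enumerate}
\item[{\rm (i)}] Let $X\subseteq E$ be a set of arcs with tails outside $R$. If $\hd(y)$ reaches $s$ in $H+X$, then $X+y$ contains a chain that starts with $y$.
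\item[{\rm (ii)}] In $O((|H|+1)m)$ time, we can find a safe chain that starts with $y$ or decide that there is none.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take a simple path from $\hd(y)$ to $s$ in $H+X$. It avoids $R$. Set $y_1=y$. As long as $s\notin R_{l+1}$, let $y_{l+1}$ be the last arc of the path whose tail is in $R_{l+1}$. This arc leaves $R_{l+1}$, so it belongs to $X$. Its tail is outside $R_l$, because the path avoids $R_l$ from $\hd(y_l)$ onward.

(ii) Compute the P-arcs and the sets $P(f)$ by $O(|H|)$ graph searches. Let $X$ consist of all optional arcs whose tails are outside $R$ and outside every $P(f)$. By (i) and \eqref{eq:link}, a safe chain that starts with $y$ exists if and only if $\hd(y)$ reaches $s$ in $H+X$. In that case the proof of (i) constructs one in $O(m)$ time.
\end{proof}

For an arc $y\in E$ that leaves $R$, we call $(H,R,s,y)$ a {\em frame} if
\begin{itemize}
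\item[(F1)] every vertex reaches $\tl(y)$ in $H$; and
\item[(F2)] $P(f)\cap R=\emptyset$ for every P-arc $f$.
\end{itemize}
In a frame, $H+Y$ is feasible for every chain $Y$ that starts with $y$, by (F1) and \eqref{eq:link}. Also, every vertex of $P(f)$ reaches $R$ by (F1). It follows from (F2) that
\begin{equation}\label{eq:P}
\begin{array}{l}
\mbox{a P-arc $f$ is the only exit of $P(f)$ in $H$, and}\\
\mbox{every vertex of $P(f)$ reaches $\tl(f)$ in $H$.}
\end{array}
\end{equation}

\subsection{Generating Neighbors}

Algorithm~\ref{alg:nb} repairs $W-a$, where $a=(p,s)$, by two chains. The first lets a chosen vertex $t$ reach $s$, and the second lets $p$ reach $t$. We break ties by a fixed rule, so that the chain $Y'$ does not depend on the argument $g$.

\begin{algorithm}[h]
\caption{{\sc Neighbor}$(W,a,r,r',t,y,g)$: Generating one neighbor}
\label{alg:nb}
\begin{algorithmic}[1]
\Require A solution $W$, an arc $a=(p,s)\in W$, vertices $r,r',t$, and arcs $y,g\in E$.
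\Ensure A solution, or failure.
\State $H:=W-a$; $R:=H^+(r)\cup H^+(r')$; $Y':=\emptyset$; $L':=\emptyset$;
\If{$s\notin R$}
\State Find a safe chain $Y'$ for $(H,R,s)$ that starts with $y$; fail if there is none
\EndIf;
\State $B:=H+Y'$; $\bar R:=\{v\in V\mid v\mbox{ reaches $t$ in $B$}\}$;
\If{$p\notin\bar R$}
\State In the reverse instance, find a safe chain $L'$ for $(B,\bar R,p)$ that starts with $g$; fail if there is none
\EndIf;
\State If $B+L'$ is feasible, then output a solution contained in it; otherwise fail
\end{algorithmic}
\end{algorithm}

A {\em neighbor} of $W$ is a solution that {\sc Neighbor} outputs for $W$ and some choice of the other arguments, in the given instance or in its reverse.

Until the end of Section~\ref{sec:solve}, we fix a non-empty family $\MK$ of solutions that contains every neighbor of each of its members. A set $U\subseteq E$ is {\em covered} if it contains a member of $\MK$. Our goal is to prove that every feasible set is covered.

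\subsection{Defining Tasks and Ranks}

A {\em task} is a tuple $(W,a,U)$ such that $W\in\MK$, $a\in W$, and $U$ is a feasible set with $W-a\subseteq U$ and $a\notin U$. Write $a=(p,s)$ and $H=W-a$.

Let $c\ge1$ be an integer. We say that the task has {\em rank at least $c$} if there are vertices $r,r',t$, an arc set $L\subseteq U\setminus H$ and a vertex set $A$ that satisfy the conditions below, where
\[
R=H^+(r)\cup H^+(r').
\]
\begin{itemize}
\item[(T1)] Both $r$ and $r'$ reach $t$ in $H$.
\item[(T2)] All arcs of $L$ lie in $R$, and $p$ reaches $t$ in $H+L$.
\item[(T3)] The tail of every exit of $R$ in $U$ belongs to $H^+(t)$. If $s\in R$, then $s\in H^+(t)$.
\item[(T4)] Let $f\in H$ lie in $R$. Suppose that $\tl(f)$ does not reach $t$ in $H$, and that it reaches $p$ in $H-f$. Then no head of an arc of $L$ reaches $\hd(f)$ in $H-f$.
\item[(T5)] $|A|\ge c$, and for every feasible $U'\subseteq U$, the vertex $r$ reaches each vertex of $A$ in $U'\cap H$.
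\item[(T6)] If $L\ne\emptyset$, then there is a set $N\subseteq R\setminus\{p,t\}$ with $|N|\ge c-1$ such that every exit of $N$ in $U$ has head $t$.
\end{itemize}

Conditions (T5) and (T6) measure progress. The set $A$ remains reachable from $r$, and the set $N$ still reaches $t$, whichever redundant arcs are discarded. Conditions (T1)--(T4) allow the repair to be split at $t$ into the two chains of Algorithm~\ref{alg:nb}. Note that $t,p\in R$ by (T1) and Lemma~\ref{lem:basic}(i), and that $A\subseteq R$ by (T5).

Every task has rank at least $1$: take $r=r'=t=p$, $L=\emptyset$ and $A=\{p\}$. No task has rank at least $n+1$. We prove the following statement by downward induction on $c$.
\begin{quote}
$(\mathrm S_c)$\quad In the given instance and in its reverse, $U$ is covered for every task $(W,a,U)$ of rank at least $c$.
\end{quote}

\subsection{Exchanging Chains}

The next lemma is the core of the proof. It replaces the chain found by the algorithm with any other safe chain that has the same first arc.

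\begin{lem}\label{lem:exchange}
Assume $(\mathrm S_{c+1})$. Let $(H,R,s,y)$ be a frame, and let $Y$ and $Y'$ be safe chains for $(H,R,s)$ that start with $y$. Let $r\in R$ and $A\subseteq R$ be such that $|A|\ge c$ and
\begin{equation}\label{eq:anchor}
\begin{array}{l}
\mbox{in every feasible subset of $H+Y$, the vertex $r$ reaches}\\
\mbox{each vertex of $A$ by a path inside $R$.}
\end{array}
\end{equation}
If $H+Y'$ is covered, then $H+Y$ is covered.
\end{lem}
\begin{proof}
Let $Y=(y_1,\dots,y_k)$ and $Y'=(y'_1,\dots,y'_{k'})$, with associated sets $R_l$ and $R'_l$, respectively. Let $t=\hd(y)$. For $i\in[2,k'+1]$, let $j(i)$ be the least $j\ge1$ such that $R_{j+1}$ contains $s$ or the tail of some $y'_l$ with $l\ge i$. Define
\[
U_i\triangleq H+\{y_1,\dots,y_{j(i)}\}+\{y'_i,\dots,y'_{k'}\}.
\]
By \eqref{eq:link}, $t$ reaches $s$ in $U_i$, so $U_i$ is feasible. The arc $y$ is the only exit of $R$ in $U_i$. We have $U_2=H+Y'$ and $U_{k'+1}=H+Y$, and $U_i-y'_i\subseteq U_{i+1}$ because $j(i)\le j(i+1)$.

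It suffices to show, for $i\in[2,k']$, that $U_{i+1}$ is covered if $U_i$ is. Let $W\in\MK$ be contained in $U_i$, and let $a=y'_i=(p,s')$. We may assume that $a\in W\setminus U_{i+1}$, since otherwise $W\subseteq U_{i+1}$. Write $j=j(i)$, and call the arcs of $U_i\setminus H$ {\em jumps}. No jump has its head in $R$.

\medskip\noindent{\bf Step 1: Arcs that $W$ must contain.}
By the choice of $j$, the set $R_j$ contains neither $s$ nor the tail of any $y'_l$ with $l\ge i$. By \eqref{eq:link}, it does not contain the head of such an arc either. Hence, for each $l\le j$,
\begin{equation}\label{eq:only}
\mbox{$y_l$ is the only exit of $R_l$ in $U_i$, and $p\notin R_l$.}
\end{equation}
In particular, $y_1,\dots,y_j\in W-a$.

Call an outer arc $f$ {\em weak} if it is a Q-arc and $Q(f)$ contains the head of a jump. An outer arc $f$ that is not weak is of one of two kinds.
\begin{itemize}
\item[(a)] It is a P-arc. By safety and (F2), $P(f)$ contains no tail of a jump. By \eqref{eq:P}, $f$ is the only exit of $P(f)$ in $U_i$.
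\item[(b)] It is a Q-arc, and $Q(f)$ contains no head of a jump. By Lemma~\ref{lem:Q}(i), $f$ is the only entry of $Q(f)$ in $U_i$.
\end{itemize}
In both cases $f\in W$. Let $\Gamma\subseteq W-a$ consist of $y_2,\dots,y_j$ and all outer arcs that are not weak. Let $D=\Gamma^+(t)$.

\medskip\noindent{\bf Step 2: Heads of weak arcs.}
We first show the following:
\begin{equation}\label{eq:weak}
\begin{array}{l}
\mbox{if $f$ is weak and all heads of jumps in $Q(f)$ belong to $D$,}\\
\mbox{then $Q(f)\subseteq D$.}
\end{array}
\end{equation}
We use induction on $|Q(f)|$. By Lemma~\ref{lem:Q}(i), each vertex of $Q(f)$ is reached from the head of a jump by a path in $H$ inside $Q(f)$. An arc $g$ of this path is either in $F\cup\Gamma$ or weak. If it is weak, then $Q(g)\subsetneq Q(f)$ by Lemma~\ref{lem:Q}(ii), and $\hd(g)\in D$ by induction. Hence the whole path is in $D$.

Next we show that $\hd(y_l)\in D$ for all $l\le j$. This is clear for $l=1$. Suppose that it holds up to some $l<j$, and consider the path of \eqref{eq:link} from $\hd(y_l)$ to $\tl(y_{l+1})$. A weak arc $f$ on it satisfies $Q(f)\subseteq H^+(\hd(f))\subseteq R_{l+1}$. The only jumps with heads in $R_{l+1}$ are $y_1,\dots,y_l$, so $\hd(f)\in D$ by \eqref{eq:weak}. Thus the path is in $D$, and so is $\hd(y_{l+1})$.

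Finally, $R'_i$ is closed in $H$ and contains no head of any $y'_l$ with $l\ge i$. Applying \eqref{eq:weak} once more, we obtain
\begin{equation}\label{eq:heads}
\mbox{$\hd(f)\in D$ for every weak arc $f$ with $\hd(f)\in R'_i$.}
\end{equation}

\medskip\noindent{\bf Step 3: A new task.}
Let $H^*=W-a$. Let $U^*$ consist of $H^*$ and all arcs of $U_{i+1}$ whose tails are outside $R$. By (F1), there is a path $\pi$ in $H$ from $p$ to a vertex $r'\in R$ that meets $R$ only in $r'$. It stays in $R'_i$, since $p\in R'_i$. Let $L$ be the set of optional arcs of $\pi$ that are not in $W$, and put
\[
R^*=(H^*)^+(r)\cup(H^*)^+(r'),\qquad A^*=A\cup\{t\},\qquad N=R\cap R^*.
\]
Since $y$ is the only exit of $R$ in $W$ and $p\notin R$, we have
\begin{equation}\label{eq:drain}
\mbox{every vertex of $R$ reaches $t$ in $H^*$, and }R^*\setminus R\subseteq(H^*)^+(t).
\end{equation}
Therefore $p$ reaches $t$ in $H^*+L\subseteq U^*$. A simple path from $t$ to $s'$ in $U_{i+1}$ does not use $y$, so it avoids $R$ and is a path in $U^*$. By Lemma~\ref{lem:basic}(i), $U^*$ is feasible. Hence $(W,a,U^*)$ is a task.

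\medskip\noindent{\bf Step 4: Its rank.}
We check that $r,r',t,L,A^*$ satisfy (T1)--(T6) for this task, with $c+1$ in place of $c$.

(T1) follows from \eqref{eq:drain}.

For (T2), it remains to show that $\pi$ stays in $R^*$. We have $p\in(H^*)^+(t)$ by Lemma~\ref{lem:basic}(i). Every arc of $\pi$ except the last is in $F\cup\Gamma$ or is weak, and in the latter case its head is in $D\subseteq(H^*)^+(t)$ by \eqref{eq:heads}. Thus all vertices of $\pi$ before $r'$ belong to $(H^*)^+(t)\subseteq R^*$.

For (T3), every arc of $U^*$ with its tail in $R$ belongs to $H^*$, and so it does not leave $R^*$. Also $s'\notin R$. The condition now follows from \eqref{eq:drain}.

For (T4), let $f\in H^*$ be such that $\tl(f)$ does not reach $t$ in $H^*$ but reaches $p$ in $H^*-f$. Suppose that the head $z$ of some $g\in L$ reaches $\hd(f)$ in $H^*-f$. Then $z$ does not reach $t$ in $H^*$, so $z\notin R$ by \eqref{eq:drain}. Hence $g$ is an outer arc outside $W$. It is therefore weak, and $z\in D$ by \eqref{eq:heads}.

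Take a path in $\Gamma$ from $t$ to $z$. The vertex $s'$ reaches $t$ in $H^*$, and it does so without $f$ because $\tl(f)$ does not reach $t$. If our path avoided $f$, then $s'$ would reach $\hd(f)$ in $H^*-f$, contrary to Lemma~\ref{lem:basic}(ii). So $f\in\Gamma$, and there are three cases.
\begin{itemize}
\item[-] If $f=y_l$, then $\tl(f)$ cannot reach $p$ without $f$, by \eqref{eq:only}.
\item[-] If $f$ is of kind (a), then $p\notin P(f)$, and again $\tl(f)$ cannot reach $p$ without $f$.
\item[-] If $f$ is of kind (b), then $z\in Q(f)$, since $z$ reaches $\hd(f)$ in $U_i-f$. As $g\ne f$, the arc $g$ lies in $Q(f)$. By Lemma~\ref{lem:Q}(ii), $Q(g)\subseteq Q(f)$, so $Q(f)$ contains the head of a jump.
\end{itemize}
Each case is a contradiction.

For (T5), we have $|A^*|\ge c+1$ since $t\notin R$. Let $U'\subseteq U^*$ be feasible. Let $U''\subseteq H+Y$ consist of the arcs of $U'$ with tails in $R$ and the arcs of $H+Y$ with tails outside $R$. Then $U''$ is feasible, for the following reasons.
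\begin{itemize}
\item[-] Every vertex of $R$ reaches $t$ in $U''$, as it does in $U'$, where $y$ is the only exit of $R$.
\item[-] Every vertex outside $R$ reaches $R$ and is reached from $t$ in $U''$, as in $H+Y$.
\item[-] Every vertex of $R$ is reached in $U'$, inside $R$, from the head of an entry of $R$. This entry is in $F\cup H$, and hence in $F\cup U''$.
\end{itemize}
By \eqref{eq:anchor}, $r$ reaches all of $A$ inside $R$ in $U''$, and hence in $U'$. It also reaches $t$ in $U'$ by a path that stays in $R$ up to its last arc $y$. All optional arcs on these paths have their tails in $R$, so they belong to $H^*$.

For (T6), we have $p,t\notin N$. Also $A\subseteq N$ by the previous paragraph, so $|N|\ge c$. An arc of $F\cup U^*$ with its tail in $N$ is in $F\cup H^*$, so its head is in $R^*$. If it leaves $N$, then it leaves $R$ and equals $y$, whose head is $t$.

By $(\mathrm S_{c+1})$, the set $U^*\subseteq U_{i+1}$ is covered.
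\end{proof}

\subsection{Solving Tasks}
\label{sec:solve}

In the next two lemmas, $(W,a,U)$ is a task of rank at least $c$, and $p,s,H,r,r',t,L,A,R$ are as in the definition of rank.

\begin{lem}\label{lem:safe}
Assume that $s\notin R$.
\begin{enumerate}
\item[{\rm (i)}] The set $U$ contains a chain $Y$ for $(H,R,s)$. If $y$ is its first arc, then $(H+L,R,s,y)$ is a frame. The triples $(H,R,s)$ and $(H+L,R,s)$ have the same chains and the same safe chains.
\item[{\rm (ii)}] Assume also $(\mathrm S_{c+1})$. If $Y$ is not safe, then there is a task $(W',a,U')$ of rank at least $c$ with $U'\subsetneq U$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take a path from $t$ to $s$ in $U$, and let $y$ be its last arc that leaves $R$. Lemma~\ref{lem:chain}(i) gives a chain $Y\subseteq U$ that starts with $y$. In $H+L$, every vertex reaches $p$, the vertex $p$ reaches $t$ by (T2), and $t$ reaches $\tl(y)$ by (T3). This proves (F1).

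Since $a$ is the only exit of $R$ in $W$, every vertex of $R$ reaches $p$ inside $R$. By Lemma~\ref{lem:basic}(ii), the tail of a P-arc $f$ therefore does not reach $R$ in $H-f$. The arcs of $L$ lie in $R$, so adding them changes neither the P-arcs, nor the sets $P(f)$, nor the sets $R_l$. This proves (F2) and the last assertion.

(ii) Let $Y=(y_1,\dots,y_k)$, and let $\tl(y_l)\in P(f)$ for a P-arc $f$ and some $l\ge2$. Put $Z=\{y_l,\dots,y_k\}$. No arc of $Z$ has an end in $R$. By \eqref{eq:P}, $\tl(y_l)$ reaches $\tl(f)$ in $H$, so $\tl(f)\in R_l$. Hence the paths of \eqref{eq:link} that follow $y_l$ avoid $f$. In $H-f+Z$, we can thus go from $\tl(f)$ to $\tl(y_l)$, then to $s$, and then to $\hd(f)$. It follows that both
\[
U_f\triangleq W-f+Z\qquad\mbox{and}\qquad U'\triangleq H-f+L+Y
\]
are feasible.

We claim that, in the reverse instance, the task $(W,f,U_f)$ has rank at least $|R|+1\ge c+1$. For the data $r,r',t,L,A$ of this task, take $s$, $s$, $\hd(f)$, $\emptyset$ and $R\cup\{s\}$. We check the conditions with arcs in their original directions.
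\begin{itemize}
\item[-] In $W-f$, the vertex $\hd(f)$ reaches $s$ by Lemma~\ref{lem:basic}(i) applied to $f$. This gives (T1).
\item[-] In $W-f$, the vertex $s$ reaches $\hd(f)$ because $f$ is a P-arc. So every vertex that reaches $s$ also reaches $\hd(f)$. This gives (T3).
\item[-] The arc $a$ is the only exit of $R$ in $U_f$. In every feasible subset of $U_f$, each vertex of $R$ therefore reaches $s$ by arcs with tails in $R$, and the optional ones among them are in $W-f$. This gives (T5).
\end{itemize}
Conditions (T2), (T4) and (T6) hold trivially. By $(\mathrm S_{c+1})$, some $W'\in\MK$ is contained in $U_f$.

The solutions $W'$ and $W$ have the same arcs with tails in $R$. Indeed, $Z$ has no such arc, and $a\in W'$. Suppose that an arc $h\in W$ that lies in $R$ is missing from $W'$, and take a simple path from $\tl(h)$ to $\hd(h)$ in $W'$. If it leaves $R$, it does so once, through $a$, and it returns through an arc $h'\in F\cup H$. Replace its part from $s$ to $\tl(h')$ by a path in $H$, which avoids $R$. In either case we obtain a path from $\tl(h)$ to $\hd(h)$ in $W-h$, contrary to the minimality of $W$.

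Now $(W',a,U')$ is a task with $U'\subsetneq U$. Conditions (T1)--(T6) involve $H$ only through paths that start in $R$, and they are preserved when $U$ shrinks to a feasible set containing $L$. Hence they hold for the new task with the same data.
\end{proof}

\begin{lem}\label{lem:step}
For every $c\ge1$, $(\mathrm S_{c+1})$ implies $(\mathrm S_c)$.
\end{lem}
\begin{proof}
By symmetry, it suffices to treat a task $(W,a,U)$ in the given instance. We use induction on $|U|$.

If $s\in R$, let $Y'=\emptyset$. If $s\notin R$, let $Y\subseteq U$ be the chain of Lemma~\ref{lem:safe}(i), and let $y$ be its first arc. By Lemma~\ref{lem:safe}(ii) and induction, we may assume that $Y$ is safe. Then {\sc Neighbor}$(W,a,r,r',t,y,\cdot)$ finds a safe chain $Y'$ that starts with $y$. In both cases let $B=H+Y'$, and let $\bar R$ be the set of vertices that reach $t$ in $B$. By (T3) and \eqref{eq:link}, $t$ reaches $s$ in $B$, and hence it reaches every vertex.

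We claim that $B+L$ is covered. If $p\in\bar R$, then $B$ is feasible and contains a neighbor of $W$, which proves the claim. Assume that $p\notin\bar R$. Then $L\ne\emptyset$ by (T2). The set $\bar R$ has no entry in $B$. Take a path from $p$ to $t$ in $H+L$, and let $g\in L$ be its first arc that enters $\bar R$. By Lemma~\ref{lem:chain}(i), the set $L$ contains, in the reverse instance, a chain $L''$ for $(B,\bar R,p)$ that starts with $g$.

We verify the hypotheses of Lemma~\ref{lem:exchange} in the reverse instance, again describing arcs in their original directions.

\medskip\noindent{\bf The tuple $(B,\bar R,p,g)$ is a frame.}
Every vertex reaches $p$ in $B$. The vertex $\hd(g)$ reaches $t$, and hence every vertex, which is (F1). For (F2), let $f$ be a P-arc in the reverse instance. This means that both ends of $f$ are outside $\bar R$ and that $\tl(f)$ reaches $p$ in $B-f$.

The set $V\setminus\bar R$ is closed in $B$. It contains no end of an arc of $Y'$, because these ends reach $s$, and $s$ reaches $t$. Hence $f\in H$, and $\tl(f)$ reaches $p$ in $H-f$. By Lemma~\ref{lem:basic}(ii), $s$ does not reach $\hd(f)$ in $H-f$. So the set $Q(f)$ is defined with respect to $H$ and $s$, and
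\[
Q(f)\subseteq H^+(\hd(f))\subseteq V\setminus\bar R
\]
by Lemma~\ref{lem:Q}(i). No arc of $Y'$ enters $Q(f)$. Thus $Q(f)$ is exactly the set of vertices that reach $\hd(f)$ in $B-f$, which is the set $P(f)$ of the reverse instance. This proves (F2).

\medskip\noindent{\bf The chain $L''$ is safe.}
Let $f$ be as above, and suppose that $Q(f)$ contains the head $z$ of an arc of $L$. Since $z\in R$ and $R$ is closed in $H$, we have $\hd(f)\in R$. If $\tl(f)\in R$, then we contradict (T4). If $\tl(f)\notin R$, take a path in $H$ from $r$ or $r'$ to $z$. It stays in $R$, so it avoids $f$. Then $r$ or $r'$ belongs to $Q(f)\subseteq V\setminus\bar R$, contrary to (T1).

\medskip\noindent{\bf Condition \eqref{eq:anchor} holds for $t$ and $N\cup\{t\}$.}
Here $N$ is the set of (T6), so $|N\cup\{t\}|\ge c$. Every arc of $Y'$ other than $y\in U$ has its tail outside $R\supseteq N$. Hence every exit of $N$ in $B+L''$ has head $t$. In each feasible subset of $B+L''$, every vertex of $N$ therefore reaches $t$ inside $N\cup\{t\}$. Since $p\notin N$, the same holds in $W$ without using $a$. So $N\cup\{t\}\subseteq\bar R$.

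\medskip
As $L''$ is safe, {\sc Neighbor}$(W,a,r,r',t,y,g)$ finds a safe chain $L'$ that starts with $g$. The set $B+L'$ is feasible, so it contains a neighbor of $W$ and is covered. By Lemma~\ref{lem:exchange} in the reverse instance, $B+L''$ is covered. This proves the claim.

If $s\in R$, then $B+L\subseteq U$ and we are done. Otherwise $B+L=(H+L)+Y'$ is covered. Apply Lemma~\ref{lem:exchange} to the frame $(H+L,R,s,y)$, the safe chains $Y$ and $Y'$, the vertex $r$ and the set $A$. Condition \eqref{eq:anchor} follows from (T5). We conclude that $H+L+Y\subseteq U$ is covered.
\end{proof}

\begin{lem}\label{lem:all}
The family $\MK$ contains all solutions.
\end{lem}
\begin{proof}
The statement $(\mathrm S_{n+1})$ holds vacuously, so $(\mathrm S_1)$ holds by Lemma~\ref{lem:step}. Let $Z$ be a solution, and choose $W\in\MK$ that minimizes $|W\setminus Z|$. Suppose that there is an arc $a\in W\setminus Z$. Then $(W,a,W+Z-a)$ is a task, and it has rank at least $1$. Hence some $W'\in\MK$ is contained in $W+Z-a$, and $|W'\setminus Z|<|W\setminus Z|$, a contradiction. Therefore $W\subseteq Z$, and $W=Z$ by the minimality of $Z$.
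\end{proof}

\subsection{Traversing Neighbors}

The entire algorithm is a breadth-first search over the neighbor relation, as described in Algorithm~\ref{alg:all}.

\begin{algorithm}[h]
\caption{Enumerating all solutions}
\label{alg:all}
\begin{algorithmic}[1]
\Require An instance $(V,F,E)$.
\Ensure All solutions, each exactly once.
\State Find a solution by deleting redundant arcs from $E$, and insert it into a dictionary and a queue;
\While{the queue is not empty}
\State Remove the first solution $W$ from the queue, and output it;
\For{{\bf each} neighbor $W'$ of $W$}
\State If $W'$ is not in the dictionary, insert it into the dictionary and the queue
\EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
No solution is output twice. The solutions that are output form a non-empty family closed under taking neighbors. By Lemma~\ref{lem:all}, this family contains all solutions.

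The first solution is found in $O(m^2)$ time. For each output $W$, we call {\sc Neighbor} $O(|W|n^3m^2)=O(n^4m^2)$ times, by Lemma~\ref{lem:basic}(iii). In one call, the sets $H$, $B$ and $B+L'$ have $O(n)$ arcs. Each of the two chains is therefore found in $O(nm)$ time by Lemma~\ref{lem:chain}(ii). A solution contained in $B+L'$ is found by $O(n)$ tests of strong connectivity, in $O(nm)$ time. With a binary trie as the dictionary, a lookup or an insertion takes $O(m)$ time. Hence the delay is $O(n^5m^3)$.
\end{proof}

\section{Enumerating Minimal Strongly Connected Spanning Subgraphs}
\label{sec:span}

\subsection{Problem Description}

Let $G$ be a strongly connected digraph with $n$ vertices and $m$ arcs. We ask for all inclusion-wise minimal sets $X\subseteq E(G)$ such that $(V(G),X)$ is strongly connected.

In the terms of~\cite{HN20}, the arc sets that induce strongly connected subgraphs are the components of a transitive system. The spanning ones are those on which the volume function $\rho(X)=|V(X)|-n+1$ is positive. Theorem~7(i) of~\cite{HN20} with $k=1$ enumerates all $\rho$-positive components in $O(m^6)$ delay. Our problem asks for the minimal $\rho$-positive components.

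Filtering the output of that algorithm is not efficient. Take a directed cycle of even length $n$, and add all arcs between its odd-numbered vertices. There are $2^{\Omega(n^2)}$ strongly connected spanning subgraphs, but the cycle is the only minimal one.

\subsection{Background}

\paragraph{Related studies.}
Boros, Elbassioni, Gurvich and Khachiyan~\cite{BEGK04,KBEG08} proved that the minimal strongly connected spanning subgraphs can be enumerated in incremental polynomial time. This is the closest earlier result. Incremental-polynomial algorithms for minimal highly connected spanning subgraphs of undirected graphs were given by Khachiyan et al.~\cite{KBBEGM06} and Boros et al.~\cite{BBEGMR07}. Nutov~\cite{N09} extended them to directed graphs and to undirected Steiner networks. He showed that the minimal repairs after the deletion of one edge can be listed in polynomial delay. This does not give polynomial delay overall, because one solution may be generated from exponentially many others.

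Polynomial delay is known for several problems without the minimality requirement. Examples are $k$-edge-connected spanning subgraphs~\cite{YMN19,HN20} and $2$-edge-connected or $2$-vertex-connected induced subgraphs~\cite{TH23}.

\paragraph{Techniques.}
Traversing a graph on the solutions by deletion and repair is an established method~\cite{SS02,KBEG08,CKS08}, and repairing by a path of new arcs is the approach of~\cite{KBEG08,N09}. The idea of keeping only polynomially many neighbors, and of proving reachability by a measure of progress, underlies the proximity search of Conte et al.~\cite{CGMUV22}. In proximity search, each step lengthens the common part of the current solution and a fixed target. In our proof a step may lose arcs of the target, and progress is measured on nested intermediate tasks instead. What we add are safe chains, the rank of a task and the exchange argument of Lemma~\ref{lem:exchange}.

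\subsection{Formulation by Fixed and Optional Arcs}

\begin{thm}\label{thm:span}
Let $G$ be a strongly connected digraph with $n$ vertices and $m$ arcs.
\begin{enumerate}
\item[{\rm (i)}] All minimal strongly connected spanning subgraphs of $G$ can be enumerated in $O(n^5m^3)$ delay.
\item[{\rm (ii)}] For any spanning subgraph $G_0$ of $G$, all minimal subsets of $E(G)\setminus E(G_0)$ whose addition makes $G_0$ strongly connected can be enumerated in $O(n^5m^3)$ delay.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:main} with $F=\emptyset$ and $E=E(G)$ for (i), and with $F=E(G_0)$ and $E=E(G)\setminus E(G_0)$ for (ii).
\end{proof}

\section{Enumerating Other Minimal Arc Sets}
\label{sec:other}

\subsection{Minimal Equivalent Subgraphs}

A spanning subgraph of a digraph $G$ is {\em equivalent} to $G$ if it has the same reachability relation. Here $G$ need not be strongly connected. The decomposition in the next proof is classical~\cite{MT69,AGU72}.

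\begin{thm}\label{thm:equiv}
All minimal equivalent subgraphs of a digraph with $n$ vertices and $m\ge1$ arcs can be enumerated in $O(n^5m^3)$ delay.
\end{thm}
\begin{proof}
Call a pair $(K,K')$ of distinct strong components {\em consecutive} if $K$ reaches $K'$ and no third component is on a path from $K$ to $K'$. A spanning subgraph is equivalent to $G$ if and only if it is strongly connected on each component and has an arc from $K$ to $K'$ for each consecutive pair.

These conditions concern disjoint arc sets. Hence the minimal equivalent subgraphs form a Cartesian product. There is one factor for each component, enumerated by Theorem~\ref{thm:span}(i), and one for each consecutive pair, which consists of single arcs. We run the enumerators of the factors as the digits of a counter. Between two outputs, each of them is advanced and restarted at most once. The sum of their delays is $O(n^5m^3)$.
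\end{proof}

\subsection{Minimal Dijoins}

Let $G$ be a weakly connected digraph. A {\em dicut} is the set of arcs that enter a non-empty set $S\subsetneq V(G)$ with no leaving arc. A {\em dijoin} is an arc set that intersects every dicut.

\begin{thm}\label{thm:dijoin}
All minimal dijoins of a weakly connected digraph with $n\ge2$ vertices and $m$ arcs can be enumerated in $O(n^5m^3)$ delay.
\end{thm}
\begin{proof}
Let $F=E(G)$, and let $E$ contain a reversed copy of each arc. For $J\subseteq E(G)$, let $J^{-1}\subseteq E$ be the set of its copies. A non-empty set $S\subsetneq V(G)$ is closed in $J^{-1}$ if and only if it defines a dicut disjoint from $J$. Hence $J$ is a dijoin if and only if $J^{-1}$ is feasible, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{table}[h]
\centering
\caption{Delay for enumerating minimal arc sets in a digraph. The earlier bounds follow from~\cite{BEGK04,KBEG08}, directly or after subdividing the fixed arcs and using the reductions above.}
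\label{tab:result}
\medskip
\begin{tabular}{clll}
\hline
{\bf Theorem} & {\bf Minimal sets} & {\bf Earlier bound} & {\bf Delay}\\
\hline
\ref{thm:span}(i) & strongly connected spanning & incremental & $O(n^5m^3)$\\
\ref{thm:span}(ii) & augmentations & incremental & $O(n^5m^3)$\\
\ref{thm:equiv} & equivalent subgraphs & incremental & $O(n^5m^3)$\\
\ref{thm:dijoin} & dijoins & incremental & $O(n^5m^3)$\\
\hline
\end{tabular}
\end{table}

\section{Concluding Remarks}
\label{sec:conc}

Theorem~\ref{thm:main} shows that minimality can be imposed on strongly connected spanning subgraphs without giving up polynomial delay. Table~\ref{tab:result} lists its consequences. By Lemma~\ref{lem:all}, the solutions of any instance form a strongly connected digraph under a neighbor relation that is computable in polynomial time.

Three questions remain. First, Algorithm~\ref{alg:all} stores all solutions found so far, and we do not know whether polynomial delay is possible in polynomial space. Second, our proof does not cover minimal $k$-edge-connected or $k$-vertex-connected spanning subgraphs of digraphs for $k\ge2$. It relies on vertex sets that have a single exit, and for larger $k$ the corresponding sets have $k$ exits. Third, the degree of the delay bound is high. It comes mostly from trying all choices of three vertices and two arcs, and we have not attempted to reduce it.

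\end{document}
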